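# Gaussian deviation bounds for a non-Gaussian vector: critical dimension and Cramér zone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a standardized sum of $n$ independent sub-exponential vectors. For a linear map $Q$ of norm one, put $B=QQ^\top$, $p=\operatorname{tr}B$ and $v^2=\operatorname{tr}B^2$. We prove the Gaussian bound $\mathbb P(\|QX\|^2>p+2v\sqrt x+2x)\le e^{-x}$, with no extra factor, for all $x\le cv\sqrt n$, provided that $p^6\le cn^3v^4\log(ev)$. Both restrictions are sharp up to constants for every $B$. For $B=I_p$ the critical dimension is therefore $n^{3/4}(\log n)^{1/4}$; Spokoiny (2023a) required $p\ll n^{1/2}$. We also find, for every spectrum, the zone in which the tail of $\|QX\|^2$ is equivalent to the Gaussian tail. The bounds use only local regularity of the moment generating function of $X$, so they are not restricted to sums.

## 1 Introduction

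Let $X$ be a centred vector in $\mathbb R^d$ with covariance $\Sigma\le I_d$, and let $Q$ be a linear map with $\|Q\|=1$. Put
$$S=\|QX\|^2,\quad B=Q\Sigma Q^\top,\quad p=\operatorname{tr}(QQ^\top),\quad v^2=\operatorname{tr}B^2,\quad\lambda=\|B\|>0.$$
If $\Sigma=I_d$, then $p=\operatorname{tr}B$, $\lambda=1$ and $1\le v^2\le p$. For Gaussian $X$, Laurent and Massart (2000) proved
$$\mathbb P(S>z_x)\le e^{-x},\qquad z_x=\operatorname{tr}B+2v\sqrt x+2\lambda x.\tag{1.1}$$
We ask when this inequality survives without Gaussianity.

Hanson–Wright bounds, as in Rudelson and Vershynin (2013), need independent coordinates. Hsu, Kakade and Zhang (2012), Zhivotovskiy (2021) and Spokoiny (2023b) allow dependence, but replace $\Sigma$ by a larger matrix, so their bounds are not centred at $\mathbb ES$.

The closest result is that of Spokoiny (2023a). For sub-gaussian $X$ with small third and fourth cumulants, it gives (1.1) up to a factor $1+o(1)$ when $v\gg1$ and $x\lesssim v^2$. For a sum of $n$ terms it requires $p^2\ll n$, and Spokoiny suggested that this condition cannot be relaxed.

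At bounded $x$ more is known. Fang and Koike (2020) proved a central limit theorem on centred balls for $d\ll n$. Zhilova (2026) obtained the rate $\sqrt{d/n}$ over ellipsoids. Naumov, Samsonov, Spokoiny and Ulyanov (2026) obtained the sharp rate $p/n$ on centred balls when $p\asymp v^2\ge6$. These are absolute errors, and they give no information at level $e^{-x}$ once $x\gg\log n$.

Relative errors are known in the zone $x\ll n^{1/3}$ for a fixed law of the summands; see von Bahr (1967), Fang, Liu and Shao (2021) and Fang and Koike (2022). Osipov (1978) treats Hilbert space. When the dimension grows, the correct zone turns out to be different. For $B=I_p$ our results read as follows.

- Inequality (1.1) holds for all $x\lesssim\sqrt{np}$ if $p\lesssim n^{3/4}(\log n)^{1/4}$.
- The ratio of $\mathbb P(S>z_x)$ to its Gaussian counterpart tends to one if $1\le x\ll\min\{n/p,(np)^{1/3}\}$.
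- None of these ranges can be enlarged in order, even for sub-gaussian summands.

**A motivating example. Simultaneous confidence sets.** Suppose that $N$ mean vectors in $\mathbb R^p$ are each estimated from $n$ observations with isotropic log-concave errors. With $x=\log(N/\alpha)$, the balls of radius $\sqrt{z_x/n}$ around the sample means have joint coverage at least $1-\alpha$ throughout the first range above. The radius involves no unknown constant of the error law.

Section 2 states the results. Section 3 gives the bounds on Laplace integrals that drive the proofs, which are in Section 4. Appendix A treats Gaussian quadratic forms. The letters $c,C$ denote positive absolute constants, and $\gamma,G$ denote standard normal vectors.

## 2 Deviation bounds for non-Gaussian quadratic forms

### 2.1 Concentration of the squared norm

We use two conditions. The first is the local smoothness assumption of Spokoiny (2023a). The second is a variant of the analytic condition of Zaitsev (1986). On $\mathbb C^d$, the form $\langle\cdot,\cdot\rangle$ is bilinear and the norm is Hermitian.

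**(R)** *The function $\phi(u)=\log\mathbb Ee^{\langle u,X\rangle}$ is finite in a neighbourhood of the real ball $\|u\|\le g$, and $\tau_3^2+\tau_4\le\tau^2$, where*
$$\tau_j=\sup_{\|w\|\le g,\ \|u\|=1}|\partial_u^j\phi(w)|.$$

**(H)** *$\Sigma=I_d$, and on the complex ball $\|u\|<1/\tau$ there is a holomorphic function $\delta$ with*
$$\mathbb Ee^{\langle u,X\rangle}=e^{\langle u,u\rangle/2+\delta(u)},\qquad|\delta(u)|\le\tau\|u\|^3.$$

Under (H), Cauchy's estimates give $\tau_3\le48\tau$ and $\tau_4\le384\tau^2$ for $g=1/(2\tau)$. So (R) holds with $52\tau$ in place of $\tau$. Neither condition requires sub-gaussian tails.

**Theorem 2.1.**

*(a) Assume (R) with $g^2\ge3p$. For $0<x\le v^2/36$,*
$$\mathbb P(S>z_x)\le\frac{e^{-x}}{1-e^{-p/3}}\exp\Big\{C\min\Big(\frac{\tau^2p^2x}{v^2},\frac{\tau^6p^6}{\lambda^2v^4}\Big)\Big\}.$$

*(b) Assume (R) with $g\ge1/\tau$ and $\Sigma=I_d$. For every $x>0$,*
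$$\mathbb P\Big(S>p+2\sqrt{x\{v^2+C\tau^2(p+x)^2\}}+2x+C\tau^2x(p+x)\Big)\le e^{-x}.$$

*(c) Assume (H). For every $x>0$,*
$$\mathbb P\Big(S<p-2\sqrt{x(v^2+C\tau^2p^2)}\Big)\le e^{-x}.$$

Part (a) is set in the framework of Spokoiny's main theorem, without its sub-gaussian assumption. For $\lambda\asymp1$ and $v^2\asymp p$, it weakens the condition $\tau^2p^2\ll1$ to $\tau^2p^{4/3}\ll1$. Parts (b) and (c) restrict neither $x$ nor the dimension.

### 2.2 Relative error and exact Gaussian quantiles

Let $\Sigma=I_d$ and $F(z)=\mathbb P(\|QG\|^2>z)$. For $z\ge p+v$, define $\mu\in(0,1)$ and $\Delta$ by
$$\operatorname{tr}\{B(I-\mu B)^{-1}\}=z,\qquad\Delta=\frac{\tau\mu(z+\ell)}{\sqrt{1-\mu}},\qquad\ell=\log(e+1/\tau).$$

**Theorem 2.2.** *Under (H), for every $z\ge p+v$,*
$$\Big|\frac{\mathbb P(S>z)}{F(z)}-1\Big|\le C\Delta e^{C\Delta^2}.$$
*If $\tau^2p^2\ge\ell$, the right-hand side can be replaced by $C\Delta^2e^{C\Delta^2}$.*

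The term $\ell$ does not affect the zone $\Delta\to0$. Indeed, $(1-\mu)^{-1}\le z$, so $z\le\ell$ implies $\Delta\le2\tau\ell^{3/2}$.

**Theorem 2.3.** *There is an absolute constant $c_*>0$ with the following property. If (H) holds and*
$$\tau^6p^6\le c_*v^4\log(ev),$$
*then $\mathbb P(S>z_x)\le e^{-x}$ for all $0<x\le c_*v/\tau$.*

### 2.3 Sums of independent vectors

**Theorem 2.4.** *Let $X=n^{-1/2}\sum_{i=1}^n\xi_i$ have covariance $I_d$. Suppose that the $\xi_i$ are independent and centred, and that $\mathbb Ee^{|\langle u,\xi_i\rangle|/K}\le2$ for all real unit vectors $u$. Then (H) holds with $\tau=24K^3/\sqrt n$.*

A general covariance can be absorbed into $Q$; then $K$ refers to the standardized summands. For i.i.d. log-concave summands, $K$ is an absolute constant.

### 2.4 Range of applicability and critical dimension

The restrictions above are necessary for each spectrum separately.

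**Theorem 2.5.** *Fix $Q$ and $n\ge2$. Each of the following holds for the normalized sum of some i.i.d. centred vectors with covariance $I_d$ and $\log\mathbb Ee^{\langle u,\xi_1\rangle}\le\frac34\|u\|^2$.*

*(a) For all $z\ge p+v$,*
$$\frac{\mathbb P(S>z)}{F(z)}\ge c\,m\,e^{cm},\qquad m=\min\Big\{\frac{\mu z}{\sqrt{n(1-\mu)}},\frac{z-p}v\Big\}.$$

*(b) If $v\le\sqrt n$, then $\mathbb P(S>z_x)\ge2e^{-x}$ for all $x\ge Cv\sqrt n$.*

*(c) If $p^6\ge Cn^3v^4\log(ev)$, then $\mathbb P(S>z_x)\ge2e^{-x}$ for some $x\le C\{v\log(ev)\}^{2/3}$.*

Thus, in the tail regime $(z-p)/v\to\infty$, the ratio tends to one if $\Delta\to0$ and can tend to infinity if $\Delta\to\infty$.

For $B=I_p$ we have $\mu=1-p/z$. At $z=z_x$ with $x\ge1$, apart from the term $\ell$,
$$\Delta^2\asymp\frac{xp}n+\frac{x^3}{np}.$$
This answers Spokoiny's question in two ways. The threshold $p^2\asymp n$ is the right one for equivalence of tails over the whole range $x\lesssim p$. The deviation bound (1.1), however, persists up to $p\asymp n^{3/4}(\log n)^{1/4}$.

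For $B=I_p$, $p^2\ge n\log n$ and bounded $x$, Theorem 2.2 gives the same order $p/n$ as Naumov et al. (2026). In lower dimension we claim that its zone is optimal, but not its rate.

## 3 Local Laplace approximation

We use Gaussian concentration in the following form (Boucheron, Lugosi and Massart, 2013, Theorem 5.5). If $\psi$ is $L$-Lipschitz, then $\log\mathbb Ee^{\psi(\gamma)}\le\mathbb E\psi(\gamma)+L^2/2$. In particular,
$$\mathbb P(\|A\gamma\|>\|A\|_{\rm F}+t\|A\|)\le e^{-t^2/2}.\tag{3.1}$$

Its application to Laplace remainders appears in Spokoiny (2023a), following work of A. Katsevich. Katsevich and Katsevich (2026) pass the barrier $d^2\ll n$ for Laplace integrals by working with their logarithms, and we also allow a large exponent.

**Lemma 3.1.** *Let $\psi$ be a real $L$-Lipschitz function on a centred Euclidean ball of radius $r$, with $\psi(u)+\psi(-u)\le2b$. For any linear map $A$,*
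$$\mathbb Ee^{\psi(A\gamma)}\mathbf 1(\|A\gamma\|\le r)\le\exp(b+L^2\|A\|^2/2).$$

*Proof.* The projection $\pi$ onto the ball is odd and 1-Lipschitz. Hence $\mathbb E\psi(\pi A\gamma)\le b$, and Gaussian concentration applies to $\psi(\pi A\gamma)$. ∎

Assume (H) for the rest of this section. Cauchy's estimate and the Schwarz lemma give, for $r\le1/(2\tau)$,
$$\delta\text{ is }8\tau r^2\text{-Lipschitz on }\{\|u\|\le r\},\qquad|\delta(u)+\delta(-u)|\le2\tau^2\|u\|^4.\tag{3.2}$$
Expand $e^\delta=1+\sum_{j\ge3}P_j$ into homogeneous polynomials.

**Lemma 3.2.** *Let $A$ be a complex diagonal matrix and $\omega\ge\max(1,\|A\|^2)$. For $4\le j\le\tau^{-2}/16$,*
$$|\mathbb EP_j(A\gamma)|\le C^j\big(b^{j/2}+b^{\max(2,j/3)}\big),\qquad b=\tau(\|A\|_{\rm F}^2+j\omega)\sqrt{\omega/j}.$$

*Proof.* The polynomial $P_4$ is the quartic part of $\delta$, so $|P_4(u)|\le\tau^2\|u\|^4$. This settles $j=4$. For odd $j$ the expectation vanishes.

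For $j\ge6$, put $r^2=\|A\|_{\rm F}^2+j\omega$ and $\kappa=\min(b^{-1/2},b^{-1/3})$. Then
$$\tau^2(\kappa r)^4\le j,\qquad\tau^2(\kappa r)^4\kappa^2\omega\le j,\qquad\kappa r\le1/(2\tau).$$
Let $m\ge1$ be an integer and let $\eta\in\mathbb C$ satisfy $|\eta|=\kappa/m$. Lemma 3.1 with $\psi=2\operatorname{Re}\delta$, together with (3.2), gives
$$\mathbb E|e^{\delta(\eta A\gamma)}|^2\,\mathbf 1(\|A\gamma\|\le mr)\le e^{130j}.$$
By (3.1), the shell $(m-1)r<\|A\gamma\|\le mr$ has probability at most $e^{-j(m-2)_+^2/2}$. On each shell apply Cauchy's formula in $\eta$ and then the Cauchy–Schwarz inequality:
$$\mathbb E|P_j(A\gamma)|\le\sum_{m\ge1}(m/\kappa)^je^{65j-j(m-2)_+^2/4}\le(C/\kappa)^j.\qquad∎$$

**Lemma 3.3.** *Given $C_1\ge1$, there are $c_0\in(0,1/32]$ and $C$ such that, for $1\le k\le c_0\tau^{-2}$, $y\ge0$ and $b_j=y/\sqrt j+\tau\sqrt j$,*
$$\sum_{j=4}^{2k}C_1^j\big(b_j^{j/2}+b_j^{\max(2,j/3)}\big)\le\Psi(y):=C\min\{1,(y+\tau)^2\}\Big(1+\frac{Cy^2}k\Big)^{k/2}.$$

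*Proof.* Each exponent $q$ satisfies $\max(2,j/3)\le q\le j/2$. At the cost of a factor $2^j$, treat the two terms of $b_j$ separately.

First, $(\tau\sqrt j)^q\le\tau^2j(2c_0)^{j/6-1}$. These terms contribute at most $C\tau^2$ if $c_0$ is small. Next, for $y\le1$, we have $(y/\sqrt j)^q\le y^2j^{-j/6}$. Finally, for $y>1$ and $L=(4C_1)^6$,
$$(y/\sqrt j)^q\le L^{-j/6}(1+Ly^2/j)^{j/4}\le L^{-j/6}\{1+Ly^2/(2k)\}^{k/2}.$$
Summing over $j$ proves the claim. ∎

We fix one absolute $C_1$ large enough for the two applications below. This fixes $c_0$ and $\Psi$.

## 4 Proofs of the main results

Whenever $\Sigma=I_d$, we rotate so that $S=\sum\lambda_iX_i^2$ with $1=\lambda_1\ge\lambda_2\ge\dots\ge0$, and we put $S_0=\sum\lambda_iG_i^2$.

We also use the theorem of Banach (1938) that a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Applied to the fourth cumulant, it gives
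$$\operatorname{Var}S\le2v^2+\tau_4p^2.\tag{4.1}$$

### 4.1 Proof of Theorem 2.1

The next bound uses a truncated Gaussian linearization, as in Spokoiny (2023b) and Fang, Liu and Shao (2021). It retains a cubic gain in the Gaussian exponent, which will pay for the non-Gaussian error.

**Proposition 4.1.** *Assume (R). For $V\ge v$, $x>0$ and $a>2$, put*
$$z=\operatorname{tr}B+2V\sqrt x+2\lambda x,\qquad Z=\max(p,z),\qquad\nu^{-1}=\lambda+\frac V{2\sqrt x}.$$
*If $\nu\le1$ and $a^2\nu Z\le g^2$, then, with $\rho=e^{-(a-1-\sqrt\nu)^2Z/2}$,*
$$\mathbb P(S>z)\le\frac{e^{-x}}{1-\rho}\exp\Big\{-\frac{\nu^2}{4(1-\nu\lambda)}\Big(V^2-v^2+\frac{\nu\lambda v^2}3-\frac{a^4\tau^2Z^2}2\Big)\Big\}.$$

*Proof.* Put $r=a\sqrt{\nu Z}$ and
$$W(y)=\mathbb Ee^{\sqrt\nu\langle\gamma,y\rangle}\mathbf 1(\sqrt\nu\|Q^\top\gamma\|\le r).$$
For $\|y\|^2=z$, a Gaussian shift and (3.1) give
$$W(y)=e^{\nu z/2}\,\mathbb P\big(\|Q^\top(\gamma+\sqrt\nu y)\|\le a\sqrt Z\big)\ge(1-\rho)e^{\nu z/2}.$$
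The function $W$ is even and convex, so it is nondecreasing along rays. The lower bound therefore holds whenever $\|y\|^2\ge z$.

Let $\psi(u)=\phi(u)-\langle\Sigma u,u\rangle/2$ and $A=\sqrt\nu Q^\top(I-\nu B)^{-1/2}$. On the ball of radius $r$, the function $\psi$ is $\tau_3r^2/2$-Lipschitz and its even part is at most $\tau_4r^4/24$. Also $\|A\|^2\le(1-\nu\lambda)^{-1}$. Fubini's theorem and Lemma 3.1 yield
$$\begin{aligned}\mathbb EW(QX)&=\det(I-\nu B)^{-1/2}\,\mathbb Ee^{\psi(A\gamma)}\mathbf 1(\|A\gamma\|\le r)\\&\le\det(I-\nu B)^{-1/2}\exp\frac{\tau^2r^4}{8(1-\nu\lambda)}.\end{aligned}$$
Expanding the logarithm and using the definition of $\nu$,
$$\begin{aligned}-\tfrac12\log\det(I-\nu B)-\frac{\nu z}2&\le\frac{\nu^2v^2}4+\frac{\nu^3\lambda v^2}{6(1-\nu\lambda)}-\nu(V\sqrt x+\lambda x)\\&=-x-\frac{\nu^2(V^2-v^2+\nu\lambda v^2/3)}{4(1-\nu\lambda)}.\end{aligned}\tag{4.2}$$
Apply Markov's inequality to $W(QX)$. ∎

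**Corollary 4.2.** *Let $\Sigma=I_d$ and $x\ge1$. Then $\mathbb P(S>z)\le e^{-x}$ whenever*
$$16\nu z\le g^2,\qquad128\tau^2z^2\le\tfrac12(V^2-v^2)+\tfrac16\nu v^2.$$

*Proof.* Take $a=4$. We have $z\ge5$, $\nu\ge2/z$ and $\nu V\ge2/3$. The exponent in braces is at most $-\nu^3V^2/24\le-1/(27z)$. This absorbs $-\log(1-\rho)\le2e^{-2z}$. ∎

*Proof of (a).* Take $V=v$ and $a=5/2$. Then $\nu\le2\sqrt x/v\le1/3$ and $Z\le25p/18$. Hence $a^2\nu Z\le3p$ and $\rho\le e^{-p/3}$. The exponent in braces is at most $C\nu^2\tau^2p^2$, and it is negative unless $\nu\le C\tau^2p^2/(\lambda v^2)$. The two bounds on $\nu$ give the two terms of the minimum.

*Proof of (b).* Put $V^2=v^2+64^2\tau^2(p+x)^2$. For $x\le1$, Cantelli's inequality and (4.1) give the bound $(1+2x)^{-1}\le e^{-x}$.

For $1\le x\le(128\tau)^{-2}$, we have $z\le4(p+x)$ and $16\nu z\le2\sqrt x/\tau\le g^2$. So Corollary 4.2 applies.

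For the remaining $x$, let $m=\lceil x\rceil$. Since $\phi(u)\le\|u\|^2$ for $\|u\|\le1/\tau$,
$$\|\langle u,X\rangle\|_{L^{2m}}\le C(\sqrt m+\tau m)\|u\|\le C\tau m\|u\|.$$
Consequently,
$$(2m-1)!!\,\mathbb ES^m=\mathbb E\langle Q^\top\gamma,X\rangle^{2m}\le\{C\tau^2m^2(p+m)\}^m.$$
Markov's inequality gives $\mathbb P\{S>C\tau^2x(p+x)\}\le e^{-x}$.

*Proof of (c).* Put $V^2=v^2+64^2\tau^2p^2$. Cantelli's inequality again covers $x\le1$, and we may assume $2V\sqrt x\le p$. Define
$$\nu=2\sqrt x/V,\qquad s_i=\min(\nu\lambda_i,1),\qquad h=\sum s_i\le\nu p\le(64\tau)^{-2}.$$
Let $\theta=(\sqrt{s_i}\gamma_i)_i$. Since $\operatorname{Re}\delta(\mathrm i\theta)$ is the even part of $\delta$ at $\mathrm i\theta$, (3.1) and (3.2) give
$$\mathbb Ee^{-\nu S/2}\le\mathbb E_\theta\big|\mathbb E_Xe^{\mathrm i\langle\theta,X\rangle}\big|\le e^{256\tau^2h^2}\prod(1+s_i)^{-1/2}+e^{-9h/(2s_1)}.$$
The product is at least $e^{-h/(2s_1)}$. Moreover, $\log(1+s)\ge s-s^2/2+s^3/6$ on $[0,1]$, and $s-s^2/2$ is maximal at $s=1$. Therefore
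$$\log\mathbb Ee^{-\nu(S-p)/2}\le\frac{\nu^2v^2}4-\frac{s_1^3}{12}+\frac{\nu^2(V^2-v^2)}{16}+e^{-4h/s_1}.$$

If $V^2\ge2v^2$, the last term is at most $e^{-4}\le\nu^2(V^2-v^2)/8$. Otherwise $\nu v\ge1$, so $hs_1\ge\sum s_i^2\ge1$ and the last term is at most $e^{-4/s_1^2}\le s_1^3/12$. In both cases the right-hand side is at most $\nu^2V^2/4$. Markov's inequality finishes the proof. ∎

### 4.2 Proof of Theorem 2.2

The Laplace transform of $S$ may be infinite at the saddle point $\mu$. We approximate it in the left half-plane by the transform of a long Gram–Charlier expansion. Each term of that expansion is then integrated along its own contour near $\mu$.

Put $\bar z=z+\ell$ and
$$\beta_i=\frac{\lambda_i}{1-\mu\lambda_i},\quad\sigma^2=\sum\beta_i^2,\quad D(\zeta)=\prod(1-\zeta\lambda_i)^{-1/2},\quad e^{-\Lambda}=D(\mu)e^{-\mu z/2}.$$
Then $z=\sum\beta_i\ge\sigma$ and $\sigma^2\le z/(1-\mu)$. Lemma A.1 gives
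$$\mu\sigma\ge1,\qquad\Lambda\le\mu^2\sigma^2/4,\qquad F(z)\asymp e^{-\Lambda}/(\mu\sigma).\tag{4.3}$$
In particular $\tau\le\Delta$. Also $F(z)\ge\mathbb P(G_1^2>z)\ge ce^{-z}$.

Let $c_1$ be a small constant, chosen below. If $\tau^2\bar z\ge c_1$, then $\Delta^2\ge c_1\mu^2\sigma^2$. By (4.3), $1/F(z)\le C\Delta^2e^{C\Delta^2}$, which proves both claims. So assume $\tau^2\bar z<c_1$, and put $k=\lfloor c_0\tau^{-2}\rfloor\ge\bar z$.

**Step 1. Approximation of the Laplace transform.** For $\zeta\notin[1,\infty)$ define
$$a_i=\frac{\zeta\lambda_i}{1-\zeta\lambda_i},\qquad A=\operatorname{diag}(\sqrt{a_i}),\qquad R_j(\zeta)=\mathbb EP_j(A\gamma).$$
For odd $j$, $R_j=0$. For even $j$, $R_j$ is a homogeneous polynomial in the $a_i$, so it is holomorphic and vanishes at $0$. Put
$$M_k=D\Big(1+\sum_{j=4}^{2k}R_j\Big),\qquad M(\zeta)=\mathbb Ee^{\zeta S/2},\qquad f=M-M_k,$$
where $M$ and $f$ are defined for $\operatorname{Re}\zeta\le0$.

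If $\operatorname{Re}\zeta\le1/2$, then $|a_i|\le\min(1,2|\zeta|\lambda_i)$. Lemmas 3.2 and 3.3 with $\omega=1$ give
$$|M_k(\zeta)-D(\zeta)|\le|D(\zeta)|\,\Psi(\tau p|\zeta|).\tag{4.4}$$

Apply the operator $1+\sum_{j=3}^{2k}P_j(-\nabla)$ to the standard normal density. The resulting signed measure has Laplace transform $e^{\langle u,u\rangle/2}\{1+\sum_{j=3}^{2k}P_j(u)\}$. It therefore has the same moments as $X$ up to order $2k$. By Gaussian linearization, its integral of $e^{\zeta\|Qy\|^2/2}$ equals $M_k(\zeta)$ for small $\zeta>0$. Hence the Taylor coefficients of $M_k$ of order $m\le k$ are $\mathbb ES^m/(2^mm!)$.

By (4.4), $|M_k|\le C^k$ on $|\zeta|\le1/2$, so its $m$-th coefficient is at most $C^k2^m$ in modulus. Taylor's formula for the characteristic function of $S$ now gives $|f(\mathrm it)|\le(C|t|)^k$ for $|t|\le1/4$. Thus, with $\varrho=C\tau p/\sqrt k$,
$$|f(\mathrm it)|\le e^{-k}\quad(|t|\le c),\qquad|f(\mathrm it)|\le C(1+\varrho^2t^2)^{k/2}\quad(t\in\mathbb R).\tag{4.5}$$

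The function $f$ is bounded and holomorphic in the left half-plane, and continuous up to its boundary. Hence
$$\log|f(-a+\mathrm it)|\le\frac1\pi\int\frac{a\log|f(\mathrm iu)|}{a^2+(u-t)^2}\,du,\qquad a>0.\tag{4.6}$$
The Poisson integral of $\frac12\log(1+\varrho^2u^2)$ is $\log|1-\varrho\zeta|$. Since $k\varrho\le Cp$, we obtain
$$|f(-1+\mathrm it)|\le\exp\Big\{Cp+C\tau^2p^2t^2-\frac{ck}{1+t^2}\Big\}.\tag{4.7}$$

**Step 2. Smoothing.** Let $\Phi$ be the standard normal distribution function. For $w>0$ put
$$h_\pm(s)=(\Phi\pm2\Phi')\Big(\frac{s-z}w\Big),\qquad\Theta_\pm(\zeta)=(\zeta^{-1}\pm w)e^{-\zeta z/2+w^2\zeta^2/8}.$$
Then $h_-\le\mathbf 1_{(z,\infty)}\le h_+$, and Fourier inversion gives
$$\frac1{2\pi\mathrm i}\int_{\operatorname{Re}\zeta=a}e^{\zeta s/2}\Theta_\pm(\zeta)\,d\zeta=h_\pm(s)-\mathbf 1(a<0),\qquad a\ne0.\tag{4.8}$$
By Lemma A.1(iii) and (4.3),
$$|\mathbb P(S>z)-F(z)|\le Cw\mu e^{w^2\mu^2/4}F(z)+\max_\pm\Big|\int_{\operatorname{Re}\zeta=-1}(M-D)\Theta_\pm\,d\zeta\Big|.\tag{4.9}$$

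Take $w=L\tau\bar z$ with a large constant $L$. Then choose $c_1\le L^{-2}$, so that $w^2\le\bar z$. Since $w\mu\le L\Delta$, the first term of (4.9) has the required size. In the second, write $M-D=f+\sum_jDR_j$.

**Step 3. The remainder.** For large $L$, the term $C\tau^2p^2t^2$ in (4.7) is at most $w^2t^2/16$. Moreover,
$$\frac{w^2(1+t^2)}{32}+\frac{ck}{1+t^2}\ge cw\sqrt k\ge cL\bar z.$$
Hence, for large $L$,
$$\int|f\Theta_\pm|(-1+\mathrm it)\,dt\le(1+w)e^{-3\bar z}\int e^{-w^2t^2/32}dt\le C\tau^2F(z).$$

**Step 4. The terms of the expansion.** The function $DR_j\Theta_\pm$ has no pole at $0$. Its Gaussian factor lets us move its contour to
$$\Gamma_{m_j}=\{m_j+se^{\pm\mathrm i\pi/3}:s\ge0\},\qquad m_j=\mu-\min(j/z,\mu/2).$$
On this contour $|\zeta|\ge\mu/2$ and $\operatorname{Re}\zeta^2\le2\mu^2-s^2/4$. Lemma A.1(ii) gives
$$|D\Theta_\pm|\le C\mu^{-1}\exp\{C\Delta^2-\Lambda+j/2-s\sigma/4-w^2s^2/32\}.\tag{4.10}$$
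Also $|1-\zeta\lambda_i|\ge(1-m_j\lambda_i)/2$, so $\|A\|_{\rm F}^2\le2(\mu+s)z$. We choose $\omega$ in Lemma 3.2 as follows.

- If $s>\mu$, then $|a_i|\le|\zeta|/|\operatorname{Im}\zeta|\le3$. Take $\omega=3$.
- If $s\le\mu$, then $|a_i|\le1+|1-\zeta\lambda_i|^{-1}$. Take $\omega=3/(1-m_j)\le3/(1-\mu)$. Here $j\omega\le12(\mu z+j)$. This is immediate for $\mu\le1/2$, and for $\mu>1/2$ it follows from $1-m_j\ge\min(j/z,1/4)$.

In both cases, using $\sqrt{\mu z}\le\mu z/\sqrt j+\sqrt j$, the parameter of Lemma 3.2 satisfies
$$b\le C\{(\Delta+\tau zs)/\sqrt j+\tau\sqrt j\}.$$
Lemma 3.3 gives, for each $s$,
$$\sum_{j=4}^{2k}e^{j/2}|R_j(m_j+se^{\pm\mathrm i\pi/3})|\le C(\Delta^2+\tau^2z^2s^2)e^{C\Delta^2+C\tau^2z^2s^2}.$$
The constants here do not depend on $L$. For large $L$, the factor $e^{-w^2s^2/32}$ in (4.10) absorbs $e^{C\tau^2z^2s^2}$. Since $\tau z/\sigma\le\Delta$, the sum of the integrals is at most
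$$C\mu^{-1}e^{C\Delta^2-\Lambda}\int_0^\infty(\Delta^2+\tau^2z^2s^2)e^{-s\sigma/4}ds\le C\Delta^2e^{C\Delta^2}F(z).$$
This proves the first claim.

**Step 5. The case $\tau^2p^2\ge\ell$.** By the first claim, we may assume that $\Delta$ is smaller than any given constant. Put $\epsilon=\tau^2p^2/v^2$. Since $\tau p\ge1$, we have $\mu\le\Delta\le1/2$. It follows that
$$z\le2p,\quad v\le\sigma\le2v,\quad\mu v\ge\tfrac12,\quad\max(v^{-2},\tau^2p)\le\epsilon\le4\Delta^2,\quad\Delta\asymp\tau\mu p.$$

Choose a small $c_2$, then a large $L$, and then the upper bound on $\Delta$. Put
$$T=c_2\epsilon^{-1/2}\in[1,1/\tau],\qquad w=L\Delta^2/\mu.$$
Then $w^2\le p\le\tau^{-2}$, $w\mu\le1$ and $w^2T^2\ge L^2c_2^2\ell\mu^2v^2$. By (4.3), $F(z)\ge ce^{-2\mu^2v^2}$. Hence
$$e^{-w^2T^2/8}\le C\tau^4F(z).\tag{4.11}$$

For $0\le a\le\mu$, concavity of the logarithm gives $|D(a+\mathrm it)|\le D(a)(1+t^2)^{-v^2/4}$. For $|t|\le2T$ we also have $e^{C\tau^2p^2t^2}\le(1+t^2)^{v^2/8}$. So (4.4) gives, in this rectangle,
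$$|M_k-D|(a+\mathrm it)\le CD(a)\min(1,\Delta^2+\tau^2p^2t^2)(1+t^2)^{-v^2/8}.\tag{4.12}$$
In particular, $|f(\mathrm it)|\le C$ for $|t|\le2T$. Insert this bound and (4.5) in (4.6). For $0\le a\le1$ and $|t|\le T$, the result is
$$\log|f(-a+\mathrm it)|\le C+a(Ck\varrho-ck/T^2)\le C-5ap,\tag{4.13}$$
because $k/T^2\ge cp/c_2^2$.

The first term of (4.9) is now at most $C\Delta^2F(z)$. Move the integral in (4.9) to the imaginary axis and split it into three parts.

1. The part $|t|>T$ is at most $C\tau^4F(z)$, by $|M-D|\le2$ and (4.11).

2. Move the integral of $f\Theta_\pm$ over $[-\mathrm iT,\mathrm iT]$ to the other three sides of $[-1,0]\times[-T,T]$. There (4.13) gives $|f\Theta_\pm|\le C\tau^{-1}e^{-3ap-w^2t^2/8}$. By (4.11) and $e^{-3p}\le e^{-1/\tau-z}$, this part is at most $C\tau^2F(z)$.

3. Move the integral of $(M_k-D)\Theta_\pm$ over the same segment to $\operatorname{Re}\zeta=\mu$. Since $D(a)e^{-az/2}\le1$ on $[0,\mu]$, the horizontal sides give at most $C\tau^2F(z)$. By (4.12), the vertical side gives at most $Ce^{-\Lambda}(\Delta^2+\epsilon)/(\mu v)\le C\Delta^2F(z)$.

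This proves the second claim. ∎

### 4.3 Proof of Theorem 2.3

Put $\epsilon=\tau^2p^2/v^2$. The hypothesis reads $\epsilon^3v^2\le c_*\log(ev)$, so $\epsilon^3\le c_*$. Let $C_2$ be a large constant, fixed before $c_*$. We consider three ranges.

*The range $x\le1$.* By (4.1), $\operatorname{Var}S\le2.2v^2$. Cantelli's inequality gives the bound $(1+1.8x)^{-1}\le e^{-x}$.

*The range $\max(1,C_2\epsilon^2v^2)\le x\le c_*v/\tau$.* Use Corollary 4.2 with $V=v$, $g=1/(2\tau)$ and $52\tau$ in place of $\tau$. We have $z_x\le3(p+x)$ and $\nu\ge\frac23\min(1,\sqrt x/v)$.

If $x\le v^2$, then $\tau^2z_x^2\le36\epsilon v^2$ and $\nu\ge\frac23\sqrt{C_2}\,\epsilon$. If $x>v^2$, then $\tau^2z_x^2\le18(\epsilon+c_*^2)v^2$ and $\nu\ge2/3$. In both cases the second condition of the corollary holds. It implies the first, because $v^2\le z_x$.

*The range $1\le x\le C_2\epsilon^2v^2$.* Here $\tau^2p^2\ge1/(C_2\epsilon)\ge1$, so $\ell\le2p$. At $z=z_x$, Lemma A.1(i) gives $\mu\le4\sqrt x/v\le1/2$ and $\mu\sigma\ge2\sqrt x$. Hence
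$$\Delta^2\le C\epsilon x\le Cc_*\log(ev).$$
Since $\mu$ minimizes $D(a)e^{-az/2}$, (4.2) gives $\Lambda\ge x$. Theorem 2.2 and Lemma A.1(iv) yield
$$e^x\,\mathbb P(S>z_x)\le(1+C\Delta e^{C\Delta^2})\min(1-c,C/\sqrt x).$$
If $\epsilon x$ is below a small absolute constant, this is at most one. Otherwise $x^{-1/2}\le C\sqrt\epsilon$, and for small $c_*$ the right-hand side is at most
$$C(ev)^{1/6}\sqrt\epsilon\le C\{c_*\log(ev)/v\}^{1/6}\le1.\qquad∎$$

### 4.4 Proof of Theorem 2.4

The covariance condition forces $2K^2\ge1$. For complex $u$ with $\|u\|<1/\tau$, put $\eta_i=\langle u,\xi_i\rangle/\sqrt n$ and $t=2K\|u\|/\sqrt n\le1/6$.

Splitting $u$ into real and imaginary parts gives $\mathbb Ee^{|\eta_i|/t}\le2$, so $\mathbb E|\eta_i|^m\le m!\,t^m$. Hence
$$|\mathbb Ee^{\eta_i}-1|\le2t^2,\qquad\big|\log\mathbb Ee^{\eta_i}-\tfrac12\mathbb E\eta_i^2\big|\le2t^3+4t^4\le3t^3.$$
Summing over $i$ gives (H). ∎

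### 4.5 Proof of Theorem 2.5

Part (c) uses a Gaussian scale mixture, as in Fang and Koike (2020) and Naumov et al. (2026). For (a) and (b) we correlate the random scale with the leading coordinate.

Let $\eta$ be standard normal and independent of $\gamma$. Put $R^2=1+\frac12\operatorname{sign}\eta$, and consider the laws of
$$\big((\eta+R\gamma_1)/\sqrt2,\ R\gamma_2,\dots,R\gamma_d\big)\qquad\text{and}\qquad R\gamma.$$
Both are centred and isotropic, and both satisfy the stated sub-gaussian bound. For independent copies $\eta_i$, put
$$N=n^{-1/2}\sum\eta_i,\qquad U=(2n)^{-1}\sum\operatorname{sign}\eta_i.$$
The normalized sums have the same form as the summands, with $(\eta,R^2)$ replaced by $(N,1+U)$.

For the first law, set $G=((N+\gamma_1)/\sqrt2,\gamma_2,\dots,\gamma_d)$. This vector is independent of $\gamma_1-N$. Fix $y\ge1/2$ and consider the event
$$\{G_1\ge y,\ 0\le\gamma_1-N\le1/5\}.$$
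On it, $\gamma_1\ge N\ge y/2$. If also $U\ge0$, then $X_1\ge(1+U)^{1/4}G_1$, and therefore $S\ge\sqrt{1+U}\,S_0$.

Given $N$, the $\eta_i$ are negatively correlated Gaussian variables. By Slepian's inequality their signs have nonpositive covariances. Thus
$$\mathbb E(U\mid N)=\Phi(N/\sqrt{n-1})-\tfrac12,\qquad\operatorname{Var}(U\mid N)\le1/(4n).$$
On the event above, Cantelli's inequality gives $U\ge c\min(1,y/\sqrt n)$ with conditional probability at least $c$. Consequently,
$$\mathbb P(S>z)\ge c\,\mathbb P\big(S_0>z-cz\min(1,y/\sqrt n),\ G_1\ge y\big).\tag{4.14}$$

*(a)* Take $y=\sqrt{\beta_1}/2$ in (4.14). Apply Lemma A.1(v) with $h=c\min(\sigma,z\sqrt{\beta_1/n})$. By Lemma A.1(i), $\mu h\ge cm$.

*(b)* Take $z=z_x$ and $y=\sqrt x$. Since $x\ge Cv\sqrt n\ge Cv^2$, the shift in (4.14) exceeds $5v\sqrt x$. By Chebyshev's inequality, $\sum_{i\ge2}\lambda_iG_i^2\ge p-3v$ with probability at least $1/2$. Therefore
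$$\mathbb P(S>z_x)\ge c\,\mathbb P\Big(G_1>\sqrt{2x-2\sqrt x}\Big)\ge cx^{-1/2}e^{-x+\sqrt x}\ge2e^{-x}.$$

*(c)* Use the second law, for which $S=(1+U)S_0$ with independent factors. Put
$$\epsilon=\frac{p^2}{nv^2},\qquad l=\log(ev),\qquad\epsilon_*=(l/v^2)^{1/3}.$$
The hypothesis says that $\epsilon/\epsilon_*$ is large.

With probability at least $c$, both $U\ge c/\sqrt n$ and $S_0\ge p-2v$ hold. Then $S\ge p+(c\sqrt\epsilon-4)v$. If $\epsilon$ exceeds a large constant $C_3$, this proves the claim at a constant $x$.

Suppose that $\epsilon\le C_3$. Then $\epsilon_*$ is small, $v$ is large, and $n\ge v^2/C_3$. Take $x=\epsilon_*^2v^2=(vl)^{2/3}$ and $z=z_x$. Lemma A.1(i) gives
$$\epsilon_*\le\mu\le4\epsilon_*,\qquad\mu\sigma\asymp\sqrt x,\qquad\Lambda\le x+3l.$$
Since $1\le l\le cn$, the usual lower bound for binomial tails gives $\mathbb P(U\ge\sqrt{l/n})\ge e^{-C_4l}$. On this event, $S_0>z-\frac12v\sqrt{\epsilon l}$ implies $S>z$.

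Put $h=4(C_4+5)l/\mu$. Then
$$h\le4(C_4+5)v\sqrt{\epsilon_*l}\le\tfrac12v\sqrt{\epsilon l},$$
and $h/\sigma\le Cl/\sqrt x$ is small. Parts (iv) and (v) of Lemma A.1 give
$$\mathbb P(S>z_x)\ge c\,e^{-C_4l}e^{(C_4+5)l}x^{-1/2}e^{-x-3l}\ge2e^{-x}.\qquad∎$$

## Appendix A. Tails of a Gaussian quadratic form

We keep the notation of Section 4.2.

**Lemma A.1.** *Let $z\ge p+v$.*

*(i) $\mu v^2\le z-p\le\mu v\sigma$ and $\Lambda\le(z-p)^2/(4v^2)$.*

*(ii) For $0\le m\le\mu$, $s\ge0$ and $\zeta=m+se^{\pm\mathrm i\pi/3}$,*
$$|D(\zeta)e^{-\zeta z/2}|\le2\exp\{-\Lambda+(\mu-m)z/2-s\sigma/4\}.$$

*(iii) $\mathbb E(h_+-h_-)(S_0)\le Cw\sigma^{-1}e^{-\Lambda+w^2\mu^2/4}$.*

*(iv) $c/(\mu\sigma)\le e^\Lambda F(z)\le\min\{1-c,C/(\mu\sigma)\}$.*

*(v) For $0<h\le c\sigma$,*
$$\mathbb P(S_0>z-h,\ G_1\ge\sqrt{\beta_1}/2)\ge c\mu h\,e^{\mu h/4}F(z).$$

*Proof.* Part (i) follows from $z-p=\mu\sum\lambda_i\beta_i$ and $\log D(\mu)\ge\mu p/2+\mu^2v^2/4$.

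For (ii), put $t_i=s\lambda_i/(1-m\lambda_i)\le s\beta_i$. The left-hand side equals
$$D(m)e^{-mz/2}\exp\Big(-\frac14\sum\{\log(1-t_i+t_i^2)+s\beta_i\}\Big).$$
The derivative of $t+\log(1-t+t^2)$ is at least $\min(t,1)$. So this function is at least $\theta t-\theta^2/2$ for every $\theta\in[0,1]$. Taking $\theta=\beta_i/\sigma$ in the $i$-th term bounds the sum below by $s\sigma-1/2$. It remains to use $D(m)\le D(\mu)$.

Next, take expectations in (4.8) with $a=\mu$ and $s=S_0$, move the contour to $\Gamma_\mu$, and apply (ii). For $h_+-h_-$ this gives (iii). For $h_+$ with $w=1/\mu$ it gives $F(z)\le Ce^{-\Lambda}/(\mu\sigma)$.

For the remaining bounds, tilt the law of $G$ by $e^{\mu S_0/2}$. Under the tilted law, $G_i=\gamma_i/\sqrt{1-\mu\lambda_i}$ and $S_0-z=Y:=\sum\beta_i(\gamma_i^2-1)$. The original law has density $e^{-\Lambda-\mu Y/2}$ with respect to the tilted one. We claim that every interval $J\subset[-c\sigma,c\sigma]$ satisfies
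$$\mathbb P(Y\in J,\ \gamma_1\ge1/2)\ge c|J|/\sigma.\tag{A.1}$$
The choices $J=(0,c/\mu)$ and $J=(-c\sigma,0)$ then complete (iv). The choice $J=(-h,-h/2)$ gives (v).

To prove (A.1), rescale so that $\sigma=1$, and write $Y=\beta_1(\gamma_1^2-1)+Y'$. If $\beta_1^2\le1/8$, the characteristic function of $Y'$ is bounded by $(1+t^2/2)^{-1}$. It tends to $e^{-t^2}$ as $\beta_1\to0$. By dominated convergence, there is an absolute $b_0>0$ such that the density of $Y'$ is at least $c$ on $[-2,2]$ whenever $\beta_1\le b_0$. In that case, condition on $\gamma_1\in[1/2,1]$.

If $\beta_1>b_0$, the inequalities of Cantelli and Chebyshev give $\mathbb P(-C\le Y'\le b_0/2)\ge c$. On this event, for $|y|\le b_0/4$, the equation $Y=y$ has a root $\gamma_1\in[1/2,C]$. The conditional density contributed by this root is at least $c$. This proves (A.1). ∎
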